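\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bB}{\mathbf B}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\brho}{\bm\rho}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\mathrm{TV}}

\title{The sharp threshold for asymptotic equivalence of\\ Pauli tomography and trace regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
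\maketitle

\begin{abstract}
Quantum state tomography is often analyzed as though it were Gaussian trace regression. Wang (2013) showed that, when each of the $d^2$ Pauli observables of a $d$-dimensional system is measured $m$ times, the Le Cam distance between the two experiments is $O((d^2/m)^{1/2})$. We prove that, on the largest class of states his conditions allow, the distance is of exact order $\min\{1,(d/m)^{1/2}\}$. The experiments are therefore asymptotically equivalent if and only if $m/d\to\infty$. The upper bound comes from a strengthening of Wang's deficiency bound for general observables. For $n$ randomly sampled Pauli observables, the rate $(n/m)^{1/2}$ improves to $(n/(dm))^{1/2}$, with upper and lower bounds that agree up to a logarithmic factor. For states with a bounded number of nonzero Pauli coefficients, equivalence holds if and only if $m/(\log d)^{3/2}\to\infty$.
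\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62B15; secondary 62P35, 81P50.

\noindent\emph{Key words and phrases.} Deficiency distance, density matrix, Pauli matrices, purity, quantile coupling, trace regression, low rank matrix, sparse matrix.

\section{Introduction}

Quantum state tomography recovers a density matrix from measurements on identically prepared systems. Its data are counts. Noisy matrix completion recovers a matrix from linear functionals observed with additive errors, which are commonly taken to be Gaussian. Methods pass freely between the two problems [Gross et al.\ (2010) and Liu (2011)], but optimality results for tomography have required their own proofs in the count model [Koltchinskii and Xia (2015), Cai et al.\ (2016) and Xia (2017)]. A small Le Cam distance between the two models transfers all results for bounded losses at once. It is therefore useful to know exactly how many measurements make that distance small.

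Wang (2013) gave the first answer. With $n$ observables, each measured $m$ times, his bound is $C(n\zeta_p/m)^{1/2}$, where $\zeta_p$ is the largest fraction of observables whose outcome is random. He showed that $\zeta_p$ is essentially one for Pauli observables, even when the state is sparse or of low rank, and he concluded that these observables are unfavorable for asymptotic equivalence. For the complete Pauli design his bound requires $m\gg d^2$. We know of no later improvement of this requirement, and of no lower bound. The underlying comparison of multinomial and normal experiments is due to Carter (2002). Ouimet (2021) improved its dependence on the number of cells, but for a bounded number of cells the error remains of order $m^{-1/2}$ per observable.

In this paper we show that the correct requirement is $m\gg d$. A Pauli measurement with mean $\beta$ has skewness of order $\beta$, and the squares of the $d^2$ means add up to at most $d$. Most Pauli measurements are thus nearly symmetric. The uniform perturbation used in earlier work cannot profit from this, because its own error is of order $m^{-1/2}$ even at $\beta=0$. We construct Markov kernels whose squared Hellinger error is of order $\beta^2/m+1/m^2$, and we can reduce the second term further near $\beta=0$. We then prove that no kernel, even one acting jointly on all observables, improves the resulting rate. The table compares the conditions for equivalence, writing $a\gg b$ for $a/b\to\infty$.

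\begin{center}
\begin{tabular}{llll}
\hline
Pauli design and states & Wang (2013) & This paper & Necessary?\\
\hline
Complete, all states & $m\gg d^2$ & $m\gg d$ & yes\\
Complete, $s$-sparse, $\log^3d\le s\le d$ & $m\gg d^2$ & $m\gg s$ & yes\\
Complete, $s$-sparse, $s$ bounded & $m\gg d^2$ & $m\gg\log^{3/2}d$ & yes\\
Random, $d\le n\le d^2$, all states & $m\gg n$ & $m\gg (n/d)\log^2d$ & up to $\log^2d$\\
\hline
\end{tabular}
\end{center}

Several ingredients come from earlier work. Brown et al.\ (2004) used the quantile transform of a uniformly perturbed symmetric binomial as an equivalence mapping, and refined estimates for such transforms appear in Carter and Pollard (2004) and Mason and Zhou (2012). The bound of Brown et al.\ [(2004), (3.7)] is of order $\beta^2+m\beta^4$. It vanishes at $\beta=0$ but does not decrease with $m$. We use a triangular perturbation instead and apply the quantile transform only in a window around the origin. The identity for the sum of the squared Pauli means is standard. Keenan, Goold and Nico-Katz (2025), for example, use it to compare error spectra once Gaussian noise is assumed. Bounding a deficiency from below by a difference of Bayes risks follows Brown and Zhang (1998), and the use of an asymmetric prior to obtain sharp rates follows Ray and Schmidt-Hieber (2018). In our problem the positivity of the density matrix leads to a prior with dependent coordinates, and we develop a replacement argument for such priors.

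Section 2 describes the models. Section 3 gives the general bound and Section 4 the sharp rate for Pauli observables. Sections 5 and 6 treat sparse and low rank states. Proofs are in Section 7, and the technical lemmas are proved in the Appendix.

\section{Statistical models and data structures}

\subsection{Quantum state tomography}

The unknown state $\brho$ belongs to a class $\Theta$ of $d$ by $d$ positive semidefinite matrices of trace one. Let $\cB=\{\bB_1,\ldots,\bB_p\}$ be a set of Hermitian matrices, and write
\[
\bB_j=\sum_{a=1}^{r_j}\lambda_{ja}\bQ_{ja},\qquad \theta_{ja}=\tr(\bQ_{ja}\brho),\qquad \theta_j=(\theta_{j1},\ldots,\theta_{jr_j})',
\]
where the $\lambda_{ja}$ are the distinct eigenvalues and the $\bQ_{ja}$ are the spectral projections. In the \emph{fixed design}, $n=p$ and the $k$th observable is $\bM_k=\bB_k$. In the \emph{random design}, $\bM_1,\ldots,\bM_n$ are drawn independently from a distribution $\Xi$ on $\cB$.

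Each $\bM_k$ is measured $m$ times, independently over $k$. Given $\bM_k=\bB_j$, the vector $U_k$ of eigenvalue counts is multinomial with $m$ trials and probabilities $\theta_j$, and it is sufficient for the $m$ outcomes. Following Wang (2013), we write $\cQ_{2n}$ for the experiment of observing all pairs $(\bM_k,U_k)$. We write $\cP_{2n}$ for the experiment in which $U_k$ is replaced by the average outcome $N_k=\sum_a\lambda_{ja}U_{ka}/m$.

\subsection{Trace regression}

The inputs are $\bX_k=\bB_k$ in the fixed design, and independent draws from a distribution $\Pi$ on $\cB$ in the random design. The fine scale experiment $\cQ_{1n}$ consists of $n$ independent pairs $(\bX_k,y_k)$ where, given $\bX_k=\bB_j$,
\[
y_k\sim N\bigl(\theta_j,\;[\diag(\theta_j)-\theta_j\theta_j']/m\bigr).
\]
In ordinary trace regression $\cP_{1n}$, the vector $y_k$ is replaced by
\[
Y_k=\sum_a\lambda_{ja}y_{ka}\sim N\bigl(\tr(\bB_j\brho),\;\{\tr(\bB_j^2\brho)-[\tr(\bB_j\brho)]^2\}/m\bigr).
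\]

\section{Asymptotic equivalence}

Let $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. For experiments $\mathcal E=\{P_{\brho}\}$ and $\mathcal F=\{Q_{\brho}\}$ indexed by $\Theta$, the deficiency and the Le Cam distance are
\[
\delta(\mathcal E,\mathcal F)=\inf_K\sup_{\brho\in\Theta}\|KP_{\brho}-Q_{\brho}\|_{\TV},\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\},
\]
where $K$ ranges over Markov kernels [Le Cam and Yang (2000)]. Asymptotic equivalence means that $\Delta\to0$. We use two conditions.
\begin{itemize}
\item[(A1)] There is a fixed integer $\kappa$ with $r_j\le\kappa$ for all $j$.
\item[(A2)] There are constants $0<c_0\le c_1<1$ such that $\theta_{ja}\in\{0,1\}\cup[c_0,c_1]$ for all $\brho\in\Theta$, all $a$, and all $j$ with $r_j\ge3$.
\end{itemize}

\begin{remark}
Condition (A1) is part of condition (C1) of Wang (2013). His condition (C3) is (A2) imposed on every observable, including those with two eigenvalues. His assumptions on the errors are built into the models of Section 2. We do not need identifiability.
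\end{remark}

For a tuning parameter $\ell\ge1$, put $w_\ell(\pm1)=0$ and
\begin{equation}\label{w}
w_\ell(\beta)=\frac{\beta^2}{1-\beta^2}+\frac{\min(m\beta^2,\ell)^3+e^{-\ell}}{m},\qquad|\beta|<1.
\end{equation}
Give $\bB_j$ the weight $W_j(\brho)=w_\ell(\theta_{j1}-\theta_{j2})$ if $r_j=2$, and $W_j(\brho)=1(\max_a\theta_{ja}<1)$ otherwise. Define
\[
\zeta(\ell)=\sup_{\brho\in\Theta}\sum_{j=1}^p\Xi(j)W_j(\brho),
\]
with $\Xi(j)=1/p$ in the fixed design.

\begin{theorem}\label{T1}
Assume \textup{(A1)} and \textup{(A2)}. There is a constant $C$, depending only on $(\kappa,c_0,c_1)$, such that the following hold for every $1\le\ell\le m^{2/3}$.
\begin{itemize}
\item[\textup{(a)}] In the random design,
\[
\Delta(\cQ_{1n},\cQ_{2n})\le\sqrt n\,H(\Pi,\Xi)+C\Bigl(\frac{n\zeta(\ell)}m\Bigr)^{1/2}.
\]
\item[\textup{(b)}] In the fixed design, $\Delta(\cQ_{1n},\cQ_{2n})\le C(n\zeta(\ell)/m)^{1/2}$.
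\item[\textup{(c)}] If $\kappa=2$, then $C$ is universal and $\Delta(\cP_{1n},\cP_{2n})=\Delta(\cQ_{1n},\cQ_{2n})$.
\end{itemize}
\end{theorem}

\begin{remark}
The bound in Theorems 1 and 2 of Wang (2013) is $n\gamma_p+C(n\zeta_p/m)^{1/2}$, where $\gamma_p\ge\max_j|1-\Pi(j)/\Xi(j)|\ge H(\Pi,\Xi)$. Under his conditions $\zeta(1)\le C\zeta_p$. Thus Theorem \ref{T1} is never weaker in order. The gain is that a two-valued observable is charged according to its asymmetry. For observables with more values we use Wang's estimate unchanged.
\end{remark}

\begin{remark}
Theorem 1 of Wang (2013) is stated for $\Delta(\cP_{1n},\cP_{2n})$ with arbitrary $\kappa$, but some restriction such as the one in part (c) is needed. Take $n=p=1$, $\bB_1=\diag(0,1,\sqrt2)$, and the two states $\bI/3$ and $\bI/3+\diag(\sqrt2-1,-\sqrt2,1)/10$. Since $\sqrt2$ is irrational, $N_1$ determines the counts, so the total variation distance between the two laws of $N_1$ tends to one as $m\to\infty$. The two laws of $Y_1$ are normal with equal means and a fixed variance ratio, so their distance is a constant smaller than one. Hence $\Delta(\cP_{1n},\cP_{2n})\not\to0$. This example does not affect Wang's fine scale theorem or his bounds for Pauli observables.
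\end{remark}

\section{Pauli measurements}

From now on $d\ge2$ is a power of two, and $\cB$ consists of the $p=d^2$ tensor products of the $2$ by $2$ identity and the three Pauli matrices. Random designs are uniform, $\Pi(j)=\Xi(j)=1/p$. All eigenvalues are $\pm1$. By orthogonality, the coefficients $\beta_j=\tr(\bB_j\brho)$ satisfy
\begin{equation}\label{parseval}
\brho=\frac1d\sum_{j=1}^p\beta_j\bB_j,\qquad\sum_{j=1}^p\beta_j^2=d\tr(\brho^2)\le d .
\end{equation}
Fix $0<\tau<1$, and let $\Theta^*$ be the class of all states such that, for each $j$, either $|\beta_j|\le\tau$ or $|\beta_j|=1$. This is exactly Wang's condition (C3) with $c_0=1-c_1=(1-\tau)/2$. We write $\Delta(\Theta)$ for the common value in Theorem \ref{T1}(c) when the parameter set is $\Theta$. In Sections 4--6, the positive constants $c$ and $C$ depend only on $\tau$ unless stated otherwise, and $\log_+x=\max(\log x,0)$.

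\begin{theorem}\label{T2}
\begin{itemize}
\item[\textup{(a)}] In the fixed design, for all $d$ and $m$,
\[
c\min\Bigl\{1,\Bigl(\frac dm\Bigr)^{1/2}\Bigr\}\le\Delta(\Theta^*)\le C\min\Bigl\{1,\Bigl(\frac dm\Bigr)^{1/2}\Bigr\}.
\]
In particular, tomography and trace regression are asymptotically equivalent on $\Theta^*$ if and only if $m/d\to\infty$.
\item[\textup{(b)}] For $2\le R\le d$, let $\Theta(R)=\{\brho\in\Theta^*:\tr(\brho^2)\le R/d\}$. In the fixed design, and in the random design with $p/R\le n\le p$,
\[
c\min\Bigl\{1,\Bigl(\frac{nR}{pm}\Bigr)^{1/2}\Bigr\}\le\Delta(\Theta(R))\le C\Bigl(\frac{nR}{pm}\Bigr)^{1/2}\Bigl(1+\log_+\frac p{mR}\Bigr).
\]
The upper bound also holds for $n>p$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $\Theta(d)=\Theta^*$, the random design distance on $\Theta^*$ is of exact order $(n/(dm))^{1/2}$ when $m\ge d$ and $d\le n\le d^2$. For $m<d$ we do not know whether the logarithmic factor is needed.
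\end{remark}

\begin{remark}
The lower bound in (a) uses only the $d$ diagonal Pauli matrices. If they alone form the fixed design, the same proof gives the lower bound $c\min\{1,(n/m)^{1/2}\}$. Wang's rate therefore cannot be improved in terms of $n$, $m$ and $\zeta_p$ alone.
\end{remark}

\begin{remark}
Some restriction near $|\beta_j|=1$ is unavoidable. For $m\ge2$, the states $\diag(1,0)$ and $\diag(1-1/m,1/m)$ give mutually singular regression laws, while their tomography laws are at distance $1-(1-1/m)^m\le3/4$. Theorem \ref{T1} does allow $\tau\to1$. With $\ell=1$ it gives the fixed design bound $C(d/[m(1-\tau)])^{1/2}$ with a universal constant.
\end{remark}

\section{Sparse density matrices}

\begin{cor}\label{C1}
For $2\le s\le d$, let $\Theta_s$ consist of the states in $\Theta^*$ with at most $s$ nonzero Pauli coefficients, counting that of the identity. In the fixed design,
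\[
c\min\Bigl\{1,\Bigl(\frac sm\Bigr)^{1/2}+\frac{\log^{3/2}d}m\Bigr\}\le\Delta(\Theta_s)\le C\Bigl\{\Bigl(\frac sm\Bigr)^{1/2}+\frac{\sqrt s\,\log^{3/2}d}m\Bigr\}.
\]
For bounded $s$, asymptotic equivalence holds if and only if $m/\log^{3/2}d\to\infty$. For $s\ge\log^3d$, it holds if and only if $m/s\to\infty$.
\end{cor}

\begin{remark}
Corollary 2 of Wang (2013) gives $C(d^2/m)^{1/2}$ for this class. For bounded $s$, the number of repetitions needed thus falls from exponential in the number of qubits to its $3/2$ power. Our two bounds have the same order whenever $s$ is bounded or $m\ge\log^3d$. We do not determine the order in the remaining range.
\end{remark}

\section{Low rank density matrices}

\begin{cor}\label{C2}
Let $\Theta^r$ consist of the states in $\Theta^*$ of rank at most $r$. In the fixed design, and in the random design with $n\ge d$,
\[
\Delta(\Theta^r)\le C\Bigl(\frac n{dm}\Bigr)^{1/2}\Bigl(1+\log_+\frac dm\Bigr).
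\]
In the random design with $2\le r\le d$ and $rd\le n\le\nu rd$, we also have $\Delta(\Theta^r)\ge c\min\{1,(r/m)^{1/2}\}$, where $c$ depends only on $(\tau,\nu)$.
\end{cor}

\begin{remark}
Compressed sensing designs take $n$ equal to $rd$ times a power of $\log d$ [Gross et al.\ (2010) and Liu (2011)]. For such designs Corollary 3 of Wang (2013) requires $m\gg n$. Corollary \ref{C2} requires only that $m$ exceed $r$ times a power of $\log d$, and for $n$ of order $rd$ the condition $m\gg r$ is necessary. We do not claim sharpness for small $r$ under the complete design.
\end{remark}

\section{Proofs}

\subsection{Basic facts and technical lemmas}

We use the following standard facts [Le Cam and Yang (2000)]. First, $H^2/2\le\|\cdot\|_{\TV}\le H$, and $H^2$ is at most the $\chi^2$ divergence. Second, $H^2$ is subadditive over products and does not increase under a Markov kernel. Third, for any finitely supported prior and any gain function with values in $[-1,1]$,
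\begin{equation}\label{bayes}
(\text{Bayes gain in }\mathcal F)-(\text{Bayes gain in }\mathcal E)\le2\delta(\mathcal E,\mathcal F).
\end{equation}
Throughout, $Z$ is standard normal with density $\varphi$ and distribution function $\Phi$, and $\bar\Phi=1-\Phi$.

To describe one two-valued observable, set
\[
\theta=\frac{1+\beta}2,\qquad v=1-\beta^2,\qquad h=\sqrt m\,\beta,\qquad\sigma^2=m\theta(1-\theta)=\frac{mv}4 .
\]
Let $U\sim\Bin(m,\theta)$, and let $V$ be independent of $U$ with density $\max(1-|x|,0)$. Define
\[
P_\beta=\text{law of }\frac{2U-m}{\sqrt m},\qquad F_\beta=\text{law of }\frac{2(U+V)-m}{\sqrt m},\qquad Q_\beta=N(h,v).
\]
Denote the densities of $F_\beta$ and $Q_\beta$ by $f_\beta$ and $q_\beta$. Then $f_\beta$ is the linear interpolation of the values $(\sqrt m/2)P(U=k)$ at the points $x_k=(2k-m)/\sqrt m$, $k\in\mathbb Z$. The constants in Lemmas \ref{Lback}--\ref{Lone} are universal.

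\begin{lem}\label{Lback}
There is a Markov kernel $K_0$ with $H^2(K_0F_\beta,P_\beta)\le\beta^2/(mv)$ for all $|\beta|<1$.
\end{lem}

\begin{lem}\label{Lloc}
For $|\beta|<1$ and $t\ge0$,
\[
\int_{|x-h|\ge t}\bigl(\sqrt{f_\beta}-\sqrt{q_\beta}\bigr)^2dx\le C\Bigl(\frac{\beta^2}{mv}+\frac1{m^2}\Bigr)e^{-t^2/6}.
\]
\end{lem}

\begin{lem}\label{Lquant}
Let $T(x)=\Phi^{-1}(F_0((-\infty,x]))$. For all sufficiently large $m$ and $|x|\le5m^{1/3}$,
\[
\Bigl|T(x)-x-\frac{x^3}{12m}\Bigr|\le\frac{C(1+x^2)}m .
\]
\end{lem}

These three lemmas give the estimate behind all of our upper bounds.

\begin{lem}\label{Lone}
For $1\le\ell\le m^{2/3}$ there are Markov kernels $K_1$ and $K_2$, depending only on $(m,\ell)$, such that
\[
H^2(K_1P_\beta,Q_\beta)+H^2(K_2Q_\beta,P_\beta)\le Cw_\ell(\beta)/m\qquad\text{for all }|\beta|\le1 .
\]
\end{lem}

The lower bounds rest on the leading difference between the likelihood ratios of the two models.

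\begin{lem}\label{Lexp}
Let $|\beta|,|\beta'|\le\tau$ and $|\beta-\beta'|\le m^{-1/2}$. Put $\alpha=(\beta-\beta')\sqrt{m/v}$ and $\gamma=-2\beta/\sqrt{mv}$. Let $\Lambda_P$ denote $\log(dP_\beta/dP_{\beta'})$ under $P_\beta$, and let $\Lambda_Q$ denote $\log(dQ_\beta/dQ_{\beta'})$ under $Q_\beta$. Then $E\Lambda_P^2+E\Lambda_Q^2\le C$. If the derivatives of $G$ of orders $1,\ldots,6$ are bounded in absolute value by one, then
\[
EG(\Lambda_Q)-EG(\Lambda_P)=\frac{\gamma\alpha^3}6E\bigl[(2G'''+3G''+G')(\alpha Z+\alpha^2/2)\bigr]+O(1/m).
\]
The constants depend only on $\tau$.
\end{lem}

The next lemma supplies a prior that respects positivity. Part (i) uses the pigeonhole method of discrepancy theory [Spencer (1985)]. Part (ii) is an entropy argument of the kind used by Montanari (2008).

\begin{lem}\label{Lprior}
For every $\eta>0$ there is $K_\eta\ge1$ with the following property. Let $M\ge2$ be a power of two, let $\mathcal U$ be the set of nonzero elements of $\{0,1\}^{\log_2M}$, and let $J=M-1$. There is a probability measure $\mu$ on $\{0,1\}^{\mathcal U}$ such that:
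\begin{itemize}
\item[\textup{(i)}] for all $\xi,\xi^*$ in the support of $\mu$ and all $x\in\{0,1\}^{\log_2M}$,
\[
\Bigl|\sum_{u\in\mathcal U}(\xi_u-\xi_u^*)(-1)^{u\cdot x}\Bigr|\le K_\eta\sqrt J;
\]
\item[\textup{(ii)}] if $\xi\sim\mu$, $0\le i\le J/2$, and $(u,S)$ is independent of $\xi$ and uniform over the pairs with $S\subset\mathcal U$, $|S|=i$ and $u\in\mathcal U\setminus S$, then $E|\mu(\xi_u=1\mid\xi_S)-7/8|\le\sqrt\eta$.
\end{itemize}
\end{lem}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
For each $j$ we first find kernels in both directions, not depending on $\brho$, whose squared Hellinger errors are at most $CW_j(\brho)/m$. If $r_j=1$, the data are constant.

If $r_j=2$, let $\beta=\theta_{j1}-\theta_{j2}$. Then $(U_{k1}-U_{k2})/\sqrt m\sim P_\beta$ and $\sqrt m(y_{k1}-y_{k2})\sim Q_\beta$. The first variable is in one-to-one correspondence with both $U_k$ and $N_k$, and the second with both $y_k$ and $Y_k$. Lemma \ref{Lone} gives the kernels. These correspondences also prove (c).

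If $r_j\ge3$, we use Lemma 2 of Wang (2013). It concerns a multinomial vector with between $2$ and $\kappa$ cells and all probabilities in $[c_0,c_1]$. If independent uniform variables on $(-1/2,1/2)$ are added to all counts but the last, and their sum is subtracted from the last, the resulting law is within Hellinger distance $C/\sqrt m$ of the normal law with the multinomial mean and covariance.

Apply this perturbation to the nonempty cells of $U_k$, and divide by $m$. Except with probability at most $\kappa e^{-c_0m}$, the nonempty cells are those with $\theta_{ja}>0$. The squared error is therefore at most $C/m$. In the other direction, the nonzero coordinates of $my_k$ are almost surely those with $\theta_{ja}>0$. Round all but the last of them to integers, and adjust the last so that the sum is $m$. If the result is not a count vector, output a fixed one. This map inverts the perturbation, so its squared error is also at most $C/m$. Both kernels are exact if some $\theta_{ja}=1$.

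Now apply these kernels to each observation, keeping the observable. Subadditivity of $H^2$ proves (b). In the random design with $\Pi=\Xi$, the squared error for one pair is at most $C\sum_j\Xi(j)W_j(\brho)/m$, and subadditivity proves (a) in this case. Finally, changing the input distribution of the regression from $\Xi$ to $\Pi$ changes each of its laws by $\|\Pi^n-\Xi^n\|_{\TV}\le\sqrt nH(\Pi,\Xi)$.
\end{proof}

We state the lower bound in a form that also serves the corollaries.

\begin{prop}\label{Plow}
Let $M_0\ge2$ and $D\ge1$ be powers of two with $M_0D\le d$, and let $\nu\ge1$. Consider the fixed Pauli design with $D=1$, or the random Pauli design with $1/4\le nD/p\le\nu$. Suppose that $\Theta$ contains every diagonal state in $\Theta^*$ that has rank at most $d/D$ and at most $M_0D$ nonzero Pauli coefficients. Then
\[
\delta(\cP_{2n},\cP_{1n})\ge c\min\{1,(M_0/m)^{1/2}\},
\]
where $c>0$ depends only on $(\tau,\nu)$.
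\end{prop}

\begin{proof}
We shall choose small constants $a\in(0,\tau/4]$ and $\eta>0$, a large constant $A\ge1$, and then $m_0\ge2K_\eta^2$. Until they are chosen, $c$ and $C$ depend only on $(\tau,\nu)$. In Steps 1--5 we assume $m\ge m_0$.

\emph{Step 1: the states.} Let $M$ be the largest power of two not exceeding $\min(M_0,m/K_\eta^2)$. For a binary string $u$, let $\bZ^u=\bigotimes_i\diag(1,-1)^{u_i}$. Given real numbers $b_u$, $u\in\{0,1\}^{\log_2M}$, with $b_0=1$, define
\begin{equation}\label{state}
\brho=\frac1d\sum_u\ \sum_{u'\in\{0,1\}^{\log_2D}}b_u\,\bZ^u\otimes\bZ^{u'}\otimes\bI_{d/(MD)} .
\end{equation}
This matrix is diagonal, has trace one, and has at most $MD$ nonzero Pauli coefficients. Since $\sum_{u'}\bZ^{u'}$ is $D$ times a projection of rank one, the rank of $\brho$ is at most $d/D$. Its nonzero eigenvalues are among the numbers $(D/d)\sum_ub_u(-1)^{u\cdot x}$.

Take $\mathcal U$, $J$ and $\mu$ from Lemma \ref{Lprior}, and fix $\xi^*$ in the support of $\mu$. For $\xi\sim\mu$, set
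\[
b_u=\frac\tau2+\frac a{\sqrt m}(\xi_u-\xi_u^*)\in\Bigl[\frac\tau4,\frac{3\tau}4\Bigr],\qquad u\in\mathcal U .
\]
By Lemma \ref{Lprior}(i), $\sum_ub_u(-1)^{u\cdot x}\ge1-\tau/2-aK_\eta\sqrt{J/m}>0$. Thus \eqref{state} maps the support of $\mu$ injectively into $\Theta$.

Call observation $k$ \emph{active} if its observable is one of those in \eqref{state} with $u\ne0$. Denote this event by $\mathcal A_k$ and the index $u$ by $u_k$. Given its observable, an active observation has a law that depends only on $\xi_{u_k}$, and an inactive one has a law that does not depend on $\xi$. In both designs,
\[
J':=\sum_{k=1}^nP(\mathcal A_k)=\frac{nD}pJ\in[J/4,\nu J].
\]

\emph{Step 2: the decision problem.} For $0\le k\le n$, let experiment $k$ have its first $k$ observations from regression and the others from tomography. Let $L_k$ be the logarithm of the posterior probability of the true $\xi$ in experiment $k$. Put
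\[
\bar L(\xi)=E(L_0\mid\xi),\qquad B=A\sqrt J,\qquad\psi(x)=\frac1{1+e^{-x}},\qquad
\mathcal V_k=E\,\psi\Bigl(\frac{L_k-\bar L(\xi)}B\Bigr).
\]
We show that $\mathcal V_k$ is a Bayes gain, using the usual construction of a proper scoring rule [Savage (1971)]. For $0<t\le1$, let $\phi_\xi(t)=t\psi([\log t-\bar L(\xi)]/B)$, and let $\phi_\xi(0)=\phi_\xi'(0)=0$. Then $\phi_\xi'=\psi+\psi'/B\in[0,1]$. Moreover, $\phi_\xi$ is convex, because $|\psi''|\le\psi'$ and $B\ge1$. Let an action be a probability vector $\hat\mu$ on the support of $\mu$, with gain
\[
\phi_\xi'(\hat\mu(\xi))-\sum_{\xi'}\bigl[\hat\mu(\xi')\phi_{\xi'}'(\hat\mu(\xi'))-\phi_{\xi'}(\hat\mu(\xi'))\bigr].
\]
Each summand lies between $0$ and $\hat\mu(\xi')/4$, so the gain lies in $[-1,1]$. If the posterior is $\tilde\mu$, the posterior expected gain is
\[
\sum_\xi\bigl\{\phi_\xi(\hat\mu(\xi))+\phi_\xi'(\hat\mu(\xi))[\tilde\mu(\xi)-\hat\mu(\xi)]\bigr\}\le\sum_\xi\phi_\xi(\tilde\mu(\xi)),
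\]
with equality at $\hat\mu=\tilde\mu$. Hence the Bayes gain in experiment $k$ is $\mathcal V_k$, and \eqref{bayes} gives
\begin{equation}\label{gain}
2\delta(\cP_{2n},\cP_{1n})\ge\mathcal V_n-\mathcal V_0 .
\end{equation}

\emph{Step 3: fluctuations.} Let $L_k^-$ be the log posterior probability of the true $\xi$ in experiment $k$ when observation $k$ is withheld. Experiment $k-1$ gives the same quantity. On $\mathcal A_k$, let $\pi_k$ be the probability that this reduced posterior assigns to the value $1$ of coordinate $u_k$. Let $q=\pi_k$ if $\xi_{u_k}=1$, and $q=1-\pi_k$ otherwise. By Bayes' formula, on $\mathcal A_k$,
\begin{equation}\label{update}
L_k=L_k^-+\iota_q(\Lambda_Q),\qquad L_{k-1}=L_k^-+\iota_q(\Lambda_P),\qquad\iota_q(\lambda)=-\log\bigl(q+(1-q)e^{-\lambda}\bigr).
\end{equation}
Conditionally on $\xi$, the $k$th observable and the other observations, $\Lambda_P$ and $\Lambda_Q$ are as in Lemma \ref{Lexp}. Here $\beta=b_{u_k}$, and $\beta'$ is obtained from it by flipping $\xi_{u_k}$. Off $\mathcal A_k$ we have $L_k=L_{k-1}=L_k^-$.

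The function $t=\iota_q'$ takes values in $[0,1]$ and satisfies $t'=-t(1-t)$ and $t(0)=1-q$. Therefore $|\iota_q(\lambda)|\le|\lambda|$, and the derivatives of $\iota_q$ of orders $1,\ldots,6$ are bounded uniformly in $q$. Direct differentiation gives
\begin{equation}\label{Gamma}
2\iota_q'''+3\iota_q''+\iota_q'=\Gamma(t),\qquad\Gamma(t)=t^2(4t-3).
\end{equation}

Given $\xi$, the observations are independent. The same use of Bayes' formula shows that withholding any observation $i$ changes $L_k$ by an amount whose conditional second moment is at most $CP(\mathcal A_i)$. The Efron--Stein inequality thus gives $\operatorname{Var}(L_k\mid\xi)\le CJ$. Lemma \ref{Lexp}, applied to $\iota_q$, gives $|E(L_i-L_{i-1}\mid\xi)|\le CP(\mathcal A_i)/\sqrt m$. Hence $|E(L_k\mid\xi)-\bar L(\xi)|\le CJ/\sqrt m\le C\sqrt J$. It follows that $z_k=L_k^--\bar L(\xi)$ satisfies
\begin{equation}\label{fluct}
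E|z_k|\le C\sqrt J .
\end{equation}
Note that $z_k$ is independent of $\mathcal A_k$.

\emph{Step 4: the reduced posterior.} We claim that
\begin{equation}\label{cavity}
\sum_{k=1}^nE\bigl[1_{\mathcal A_k}|\pi_k-7/8|\bigr]\le J'(\sqrt\eta+Ca).
\end{equation}
By Pinsker's inequality, the two possible laws of an active observation are within total variation distance $\omega=Ca$ in either model. We take $a$ so small that $\omega<1$. The two laws then share a common component of mass $1-\omega$. The observation can therefore be generated by tossing an independent coin with success probability $\omega$, and consulting the relevant coordinate of $\xi$ only on success.

Let $S_k$ be the set of coordinates consulted by the observations other than the $k$th. By Jensen's inequality, the left side of \eqref{cavity} does not decrease if $\pi_k$ is replaced by $\mu(\xi_{u_k}=1\mid\xi_{S_k})$. Draw $k$ with probability $P(\mathcal A_k)/J'$, and condition on $\mathcal A_k$. The resulting pair $(u,S)=(u_k,S_k)$ is independent of $\xi$, and its law is invariant under permutations of $\mathcal U$. Moreover, $P(u\in S)\le\nu\omega$ and $E|S|\le\nu\omega J$. So, outside an event of probability at most $3\nu\omega$, we have $u\notin S$ and $|S|\le J/2$. Lemma \ref{Lprior}(ii) now proves \eqref{cavity}.

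\emph{Step 5: replacing one observation at a time.} On $\mathcal A_k$, condition as in \eqref{update} and let $G(\lambda)=\psi([z_k+\iota_q(\lambda)]/B)$. Its derivatives of orders $1,\ldots,6$ are bounded by $C/B$. Put $t_0=1/8$ if $\xi_{u_k}=1$, and $t_0=7/8$ otherwise. Then $|t(\lambda)-t_0|\le|\lambda|+|\pi_k-7/8|$. Since $\psi'(0)=1/4$, the chain rule and \eqref{Gamma} give
\[
(2G'''+3G''+G')(\lambda)=\frac1B\Bigl\{\frac{\Gamma(t_0)}4+O\Bigl(|\lambda|+|\pi_k-7/8|+\frac{1+|z_k|}B\Bigr)\Bigr\}.
\]
In Lemma \ref{Lexp} we have $\alpha=\pm a/\sqrt v$, with the upper sign when $\xi_{u_k}=1$. Thus $E|\alpha Z+\alpha^2/2|\le Ca$ and
\[
\frac{\gamma\alpha^3}6=\mp\frac{\beta a^3}{3v^2\sqrt m},\qquad\Gamma(1/8)=-\frac5{128},\qquad\Gamma(7/8)=\frac{49}{128}.
\]
As $\beta\ge\tau/4$, the leading term is positive for both values of $\xi_{u_k}$. Consequently
\[
EG(\Lambda_Q)-EG(\Lambda_P)\ge\frac{a^3}{B\sqrt m}\Bigl\{c-C\Bigl(a+|\pi_k-7/8|+\frac{1+|z_k|}B\Bigr)\Bigr\}-\frac C{Bm}.
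\]
Multiply by $1_{\mathcal A_k}$, take expectations and sum over $k$. By \eqref{fluct} and \eqref{cavity},
\[
\mathcal V_n-\mathcal V_0\ge\frac{a^3J'}{B\sqrt m}\Bigl\{c-C\Bigl(a+\sqrt\eta+\frac1A+\frac1{a^3\sqrt m}\Bigr)\Bigr\}.
\]
Now choose $a$, $\eta$, $A$ and then $m_0$ so that the braces are at least $c/2$. Since $J'\ge J/4$ and $J\ge M/2\ge\min(M_0,m/K_\eta^2)/4$, inequality \eqref{gain} proves the proposition for $m\ge m_0$.

\emph{Step 6: the case $m<m_0$.} Use \eqref{state} with $M=2$ and $b_1=\beta\in(0,\tau)$. These matrices belong to $\Theta$. The Fisher information for $\beta$ is $m/v$ in $\{P_\beta\}$ and $m/v+2\beta^2/v^2$ in $\{Q_\beta\}$. Hence there are $\beta,\beta'\in(0,\tau)$, depending only on $(m,\tau)$, for which the Hellinger affinities $A_P=\int\sqrt{dP_\beta\,dP_{\beta'}}$ and $A_Q=\int\sqrt{dQ_\beta\,dQ_{\beta'}}$ satisfy $A_P>A_Q$.

In the fixed design these are also the affinities of the full data. In the random design the full affinities are $[1-(D/p)(1-A_P)]^n$ and $[1-(D/p)(1-A_Q)]^n$. They differ by at least $e^{-2\nu}(A_P-A_Q)/4$, since $D/p\le1/2$. So the Hellinger distance between the two regression laws exceeds that between the two tomography laws by at least a positive number depending only on $(m,\tau,\nu)$. By the triangle inequality and monotonicity under kernels, this excess is at most $2[2\delta(\cP_{2n},\cP_{1n})]^{1/2}$. Taking the minimum over $m<m_0$ completes the proof.
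\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We prove (b). Part (a) then follows by taking $R=d$ and $n=p$ and using $\Delta\le1$.

On $\Theta^*$, definition \eqref{w} gives $w_\ell(\beta_j)\le C\ell^2\beta_j^2+e^{-\ell}/m$. By \eqref{parseval}, on $\Theta(R)$ we get
\[
\zeta(\ell)\le C\ell^2R/p+e^{-\ell}/m .
\]
Take $\ell=1+\log_+(p/(mR))$, so that $e^{-\ell}/m\le R/p$. If $\ell\le m^{2/3}$, Theorem \ref{T1} gives the upper bound. Otherwise $\ell(nR/(pm))^{1/2}\ge1$, because $nR\ge p$, and the bound is trivial.

For the lower bound, let $R'$ be the largest power of two not exceeding $R$. Let $D$ be the largest power of two not exceeding $\min(p/n,R'/2)$, and let $M_0=R'/D$. Then $1/4\le nD/p\le1$ and $M_0\ge\max\{2,nR/(2p)\}$, and $D=1$ in the fixed design. By \eqref{parseval}, every state in $\Theta^*$ with at most $R'$ nonzero coefficients lies in $\Theta(R)$. Proposition \ref{Plow} therefore applies.
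\end{proof}

\subsection{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
With $\ell=\log p$, we have $p\,\zeta(\ell)\le Cs+(s\ell^3+1)/m$ on $\Theta_s$. Theorem \ref{T1} gives the upper bound if $\ell\le m^{2/3}$, and otherwise the bound is trivial. Proposition \ref{Plow}, with $D=1$ and $s/2<M_0\le s$, gives $\Delta(\Theta_s)\ge c\min\{1,(s/m)^{1/2}\}$.

It remains to show that $\Delta(\Theta_s)\ge ch^3/m$ for $h=\min\{m^{1/3},(\log d)^{1/2}\}$. If $h$ is bounded or $h^3\le\sqrt m$, this follows from the bound just proved. We may therefore assume that $m\le h^6$ and that $h$ exceeds a large constant. Then $m$ is large too, and $\beta=h/\sqrt m\le m^{-1/6}\le\min(\tau,1/2)$.

Let $n_0=\lfloor1/\bar\Phi(h)\rfloor$, so that $n_0\le e^{h^2}\le d$. Choose $n_0+1$ Pauli matrices other than the identity, and put the uniform prior on the corresponding states $(\bI+\beta\bB_j)/d\in\Theta_s$. The gain is one if $j$ is identified and zero otherwise.

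Let $W$ be the maximum of $n_0$ independent standard normal variables, independent of $Z$, and let $\Psi(t)=P(t+Z>W)$. As $h\to\infty$,
\[
P(W>h+1)\le n_0\bar\Phi(h+1)\to0,\qquad P(W<h-1)\le e^{-n_0\bar\Phi(h-1)}\to0 .
\]
Hence $\Psi'(t)=E\varphi(W-t)\ge\varphi(2)/2$ for $h\le t\le h+1$.

In regression, replacing $Q_\beta=N(h,1-\beta^2)$ by $N(h,1)$ costs at most $C\beta^2=Ch^2/m$ in total variation. After this replacement the Bayes rule selects the largest of the $n_0+1$ observations. The Bayes gain in regression is thus at most $\Psi(h)+Ch^2/m$.

In tomography, add independent copies of $V$ to the counts, standardize, apply the map $T$ of Lemma \ref{Lquant}, and select the largest value. The $n_0$ observations with mean zero become exactly standard normal. Before $T$ is applied, the remaining observation has law $F_\beta$. By Lemma \ref{Lloc}, this law is within $Ch^2/m$ of $N(h,1)$ in total variation. By Lemma \ref{Lquant}, $T(x)\ge x+h^3/(100m)$ when $|x-h|\le h/2$. The gain of this rule is therefore at least
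\[
\Psi\Bigl(h+\frac{h^3}{100m}\Bigr)-\frac{Ch^2}m-2e^{-h^2/8}.
\]
Since $m\le h^6$, the last term is $O(h^2/m)$. So the Bayes gain in tomography exceeds that in regression by at least $ch^3/m-Ch^2/m$. As $h$ is large, \eqref{bayes} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The upper bound follows from Theorem \ref{T2}(b) with $R=d$, because $\Theta^r\subset\Theta^*$. For the lower bound, let $M_0$ be the largest power of two not exceeding $r$, and let $D=d/M_0$. Then $d/D\le r$ and $1\le nD/p\le2\nu$, so Proposition \ref{Plow} applies.
\end{proof}

\appendix
\section*{Appendix: Proofs of Lemmas \ref{Lback}--\ref{Lprior}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We repeatedly use the inequality
\begin{equation}\label{elem}
(\sqrt f-\sqrt g)^2\le(f+g)\min\{1,\log^2(f/g)\},\qquad f\ge0,\ g>0 .
\end{equation}
By Hoeffding's inequality and the normal tail bound, $F_\beta$ and $Q_\beta$ both give mass at most $Ce^{-t^2/3}$ to $\{|x-h|\ge t\}$.

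\begin{proof}[Proof of Lemma \ref{Lback}]
The variable $U'=\lceil U+V\rceil$ is the sum of $U$ and an independent fair Bernoulli variable. Let $K_0$ compute $U'$, subtract one from it with probability $U'/(m+1)$, and standardize the result. On inputs for which $U'\notin\{0,\ldots,m+1\}$, define $K_0$ arbitrarily.

The subtraction amounts to deleting one of the $m+1$ coins at random. The resulting count is therefore a mixture of $\Bin(m,\theta)$ and $\Bin(m-1,\theta)*\Bin(1,1/2)$. At $k$, the density of the second law with respect to the first is
\[
\frac12\Bigl(\frac k{m\theta}+\frac{m-k}{m(1-\theta)}\Bigr)=1-\frac{\beta(k-m\theta)}{2\sigma^2}.
\]
Hence the $\chi^2$ divergence of $K_0F_\beta$ from $P_\beta$ is at most $\beta^2/(4\sigma^2)=\beta^2/(mv)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lloc}]
Let $\epsilon^2=\beta^2/(mv)+m^{-2}$. Considering $|\beta|\le1/2$ and $|\beta|>1/2$ separately gives two facts: $\epsilon$ is bounded below when $\sigma$ is bounded above, and $|\beta|/\sigma+\sigma^{-2}\le C\epsilon$ when $\sigma\ge1$. By the first fact and the tail bounds, we may assume that $\sigma$ is large.

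Put $z=(x-h)/\sqrt v$. At $x=x_k$ we have $z=(k-m\theta)/\sigma$, and $y=k/m$ satisfies
\[
my(1-y)/\sigma^2=1-\beta z/\sigma-z^2/m .
\]
The reciprocal of this expression is the second derivative in $z$ of $m\KL(y\|\theta)$, where $\KL(y\|\theta)$ is the Kullback--Leibler divergence between Bernoulli laws. The function and its first derivative vanish at $z=0$. For $|z|\le\sqrt\sigma+1$, Stirling's formula therefore gives
\begin{align}
P(U=k)&=\{2\pi my(1-y)\}^{-1/2}\exp\{-m\KL(y\|\theta)+O(\sigma^{-2})\}\label{stirling}\\
&=\sigma^{-1}\varphi(z)\exp\{O(\epsilon(1+z^4))\}.\nonumber
\end{align}
For $|z|\le\sqrt\sigma$, linear interpolation of $\varphi$ on a grid of mesh $1/\sigma$ has relative error $O((1+z^2)/\sigma^2)$. Thus $|\log(f_\beta/q_\beta)|\le C\epsilon(1+z^4)$ throughout this range. For $|z|>\sqrt\sigma$ we have $1\le z^4/\sigma^2\le C\epsilon z^4$. By \eqref{elem}, for every $x$,
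\[
\bigl(\sqrt{f_\beta}-\sqrt{q_\beta}\bigr)^2\le C\epsilon^2(1+z^8)(f_\beta+q_\beta).
\]
Since $\sigma\ge1$, Bernstein's inequality shows that the sixteenth moment of $z$ is bounded under $F_\beta$, as it is under $Q_\beta$. The Cauchy--Schwarz inequality and the tail bounds finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lquant}]
Let $I(y)=\KL((1+y)/2\,\|\,1/2)=y^2/2+y^4/12+\cdots$, and let $g(x)=\operatorname{sign}(x)\{2mI(x/\sqrt m)\}^{1/2}$. For $|x|\le\sqrt m/2$ we have $|g(x)|\ge|x|$, $g'(x)\ge c$, and
\[
g(x)=x+\frac{x^3}{12m}+O\Bigl(\frac{|x|^5}{m^2}\Bigr),\qquad g'(x)=1+O\Bigl(\frac{x^2}m\Bigr).
\]
When $\theta=1/2$, the first line of \eqref{stirling} holds for all $|x_k|\le3\sqrt m/4$. It gives $f_0(x_k)=\varphi(g(x_k))\{1+O((1+x_k^2)/m)\}$. In this range the function $\varphi\circ g=(2\pi)^{-1/2}e^{-mI(x/\sqrt m)}$ varies by a bounded factor over each grid cell, and its second derivative is $O(1+x^2)$ times the function itself. Interpolating, we obtain
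\[
f_0(x)=\varphi(g(x))g'(x)\{1+O((1+x^2)/m)\},\qquad|x|\le\sqrt m/2 .
\]

Fix $0\le x\le5m^{1/3}$ and integrate this identity from $x$ to $\sqrt m/2$. The error term is controlled by $|g(y)|\ge|y|$ and the bound $\int_t^\infty(1+u^2)\varphi(u)\,du\le C(1+t^2)\bar\Phi(t)$ for $t\ge0$. The two tails beyond $\sqrt m/2$ are $O(e^{-m/12})$, whereas $\bar\Phi(g(x))\ge e^{-Cm^{2/3}}$. Hence
\[
\bar\Phi(T(x))=\bar\Phi(g(x))\{1+O((1+x^2)/m)\}.
\]
Both $T(x)$ and $g(x)$ are nonnegative, and $-(\log\bar\Phi)'\ge\sqrt{2/\pi}$ on $[0,\infty)$. It follows that $|T(x)-g(x)|\le C(1+x^2)/m$. Finally, $x^5/m^2\le125x^2/m$, and $T$ is odd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lone}]
For $\beta=\pm1$, both $P_\beta$ and $Q_\beta$ are the point mass at $\pm\sqrt m$. Our kernels will fix these two points, so we need only consider $|\beta|<1$. If $m$ is bounded, then $w_\ell(\beta)/m$ is bounded below and the claim is trivial. We may therefore assume that $m$ is large.

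Put $x_*=5\sqrt\ell\le5m^{1/3}$. Let $T_\ell$ be the odd function given by
\[
T_\ell(x)=\begin{cases}T(x),&0\le x\le x_*,\\ x+(T(x_*)-x_*)(2-x/x_*),&x_*\le x\le2x_*,\\ x,&x\ge2x_*.\end{cases}
\]
By Lemma \ref{Lquant}, $|T_\ell(x)-x|\le Cx_*^3/m\le C$ for all $x$, and $T_\ell'=1+O(x_*^2/m)$ for $x_*<|x|<2x_*$. Thus $T_\ell$ is an increasing bijection of $\mathbb R$. The image of $Q_\beta$ under $T_\ell^{-1}$ has density $\tilde q_\beta=(q_\beta\circ T_\ell)T_\ell'$. By the definition of $T$, we have $\tilde q_0=f_0$ on $(-x_*,x_*)$. Since $T_\ell$ moves points by a bounded amount,
\begin{equation}\label{tail}
\int_{|x-h|\ge t}(1+|x-h|^6)(f_\beta+q_\beta+\tilde q_\beta)\,dx\le Ce^{-t^2/6}.
\end{equation}
The main step is to prove that
\begin{equation}\label{main}
H^2(f_\beta,\tilde q_\beta)\le Cw_\ell(\beta)/m .
\end{equation}

Suppose first that $|h|>20m^{1/3}$. The densities $q_\beta$ and $\tilde q_\beta$ differ only where $|x-h|\ge10m^{1/3}$, so \eqref{tail} gives $H^2(q_\beta,\tilde q_\beta)\le C/m^2$. As $1/m^2\le\beta^2/m$ in this case, Lemma \ref{Lloc} proves \eqref{main}.

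Now let $|h|\le20m^{1/3}$, so that $|\beta|\le1/2$. We begin with the window $|x|<x_*$, and write
\[
e(x)=|h|(1+h^2)(1+|x-h|^3)/m .
\]
For the normal laws,
\[
\log\frac{q_\beta(y)}{q_0(y)}=hy-\frac{h^2}2-\frac{\log v}2-\frac{\beta^2(y-h)^2}{2v}.
\]
Substituting $y=T(x)$ and using Lemma \ref{Lquant}, we get
\begin{equation}\label{lrq}
\log\frac{\tilde q_\beta(x)}{\tilde q_0(x)}=hx-\frac{h^2}2+\frac{hx^3}{12m}+O(e(x)).
\end{equation}

For the binomial laws, $P_\beta(\{x_k\})/P_0(\{x_k\})=v^{m/2}e^{\chi x_k}$, where $\chi=\sqrt m\operatorname{artanh}\beta$. Write $x=(1-s)x_k+sx_{k+1}$ with $0\le s\le1$. Then $f_\beta(x)/f_0(x)=v^{m/2}Ee^{\chi X}$, where $X$ takes the values $x_k$ and $x_{k+1}$ with probabilities proportional to $1-s$ and $s(m-k)/(k+1)$. Since $(m-k)/(k+1)=1+O((1+|x|)/\sqrt m)$, we have $EX=x+O((1+|x|)/m)$. Jensen's inequality and Hoeffding's lemma give $0\le\log Ee^{\chi X}-\chi EX\le\chi^2/(2m)$. Also,
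\[
\chi=h+\frac{h^3}{3m}+O\Bigl(\frac{|h|^5}{m^2}\Bigr),\qquad\frac m2\log v=-\frac{h^2}2-\frac{h^4}{4m}+O\Bigl(\frac{h^6}{m^2}\Bigr).
\]
Because $|h|^3\le Cm$, these estimates yield
\begin{equation}\label{lrf}
\log\frac{f_\beta(x)}{f_0(x)}=hx-\frac{h^2}2+\frac{xh^3}{3m}-\frac{h^4}{4m}+O(e(x)).
\end{equation}
Subtract \eqref{lrf} from \eqref{lrq} and use $\tilde q_0=f_0$. The explicit terms factor, and
\[
\log\frac{\tilde q_\beta(x)}{f_\beta(x)}=\frac{h(x-h)(x^2+xh-3h^2)}{12m}+O(e(x))=O(e(x)).
\]
By \eqref{elem} and \eqref{tail}, the window contributes to $H^2(f_\beta,\tilde q_\beta)$ at most
\[
C\,\frac{h^2+h^6}{m^2}\,e^{-(|h|-x_*)_+^2/6}\le\frac{C\beta^2}m+\frac{C\min(h^2,\ell)^3}{m^2}.
\]
For the last inequality, use $h^2\le100\ell$ when $|h|\le2x_*$, and $h^6e^{-h^2/24}\le C$ otherwise.

Outside the window we compare both densities with $q_\beta$. For $x_*<|x|<2x_*$, the bounds on $T_\ell$ give $|\log(\tilde q_\beta/q_\beta)|\le C(x_*^3/m)(1+|x-h|)$. For $|x|>2x_*$, we have $\tilde q_\beta=q_\beta$. By Lemma \ref{Lloc}, \eqref{elem} and \eqref{tail}, the region $|x|>x_*$ contributes at most
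\[
\frac{C\beta^2}m+\frac{C\ell^3}{m^2}\,e^{-(x_*-|h|)_+^2/6}.
\]
If $|h|\ge x_*/2$, then $\ell=\min(h^2,\ell)$. Otherwise the second term is at most $C\ell^3e^{-25\ell/24}/m^2\le Ce^{-\ell}/m^2$. This proves \eqref{main}.

Finally, let both kernels fix $\pm\sqrt m$. At all other points, let $K_1$ send $x$ to $T_\ell(x+2V/\sqrt m)$, and let $K_2$ apply $T_\ell^{-1}$ followed by $K_0$. Since $Q_\beta$ has no atoms, the bound for $K_2$ follows from \eqref{main} and Lemma \ref{Lback}. For $K_1$, the two exceptional points have probability $\theta^m+(1-\theta)^m\le2e^{-\sigma^2}$. If $|\beta|\ge1/2$, this is at most $C\beta^2/(mv)$. Otherwise it is at most $2e^{-3m/16}\le Ce^{-\ell}/m^2$. Together with \eqref{main}, this gives the bound for $K_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lexp}]
Here $|\alpha|\le C$ and $|\gamma|\le C/\sqrt m$. The variable $Z_m=(U-m\theta)/\sigma$ is a sum of $m$ independent centered terms, each with variance $1/m$, third moment $\gamma/m$ and fourth moment $O(m^{-2})$. If $f$ has bounded derivatives of orders $1,\ldots,6$, then
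\begin{equation}\label{edge}
Ef(Z_m)=Ef(Z)+\frac\gamma6Ef'''(Z)+O(1/m).
\end{equation}
To see this, follow Lindeberg and replace the terms by normal ones, one at a time. Step $i$ contributes $\gamma Ef'''(S_i)/(6m)+O(m^{-2})$, where $S_i$ is the sum of the other terms. The same replacement applied to $f'''$ shows that $Ef'''(S_i)=Ef'''(Z)+O(m^{-1/2})$.

If $x=\beta-y\sqrt{v/m}$, then $1-x^2=v\varrho(y)$ with $\varrho(y)=1-\gamma y-y^2/m$. In particular, $\varrho\ge1-\tau^2$ between $0$ and $\alpha$. A variable with values $\pm1$ and mean $x$ has natural parameter $\operatorname{artanh}x$, whose derivative is $1/(1-x^2)$. Integrating the score from $\beta'$ to $\beta$ gives $\Lambda_P=\alpha_1Z_m+\alpha_2$, where
\[
\alpha_1=\int_0^\alpha\frac{dy}{\varrho(y)}=\alpha+\frac{\gamma\alpha^2}2+O(1/m),\qquad
\alpha_2=\int_0^\alpha\frac{y\,dy}{\varrho(y)}=\frac{\alpha^2}2+\frac{\gamma\alpha^3}3+O(1/m).
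\]
In the normal model,
\[
\Lambda_Q=\frac{\log\varrho(\alpha)}2-\frac{Z^2}2+\frac{(Z+\alpha)^2}{2\varrho(\alpha)}
=\alpha Z+\frac{\alpha^2}2+\frac{\gamma\alpha}2\{(Z+\alpha)^2-1\}+O\Bigl(\frac{1+Z^2}m\Bigr).
\]
The second moment bounds follow. From now on, evaluate $G$ and its derivatives at $\alpha Z+\alpha^2/2$. Integration by parts gives $E[ZG']=\alpha EG''$ and $E[(Z^2-1)G']=\alpha^2EG'''$. By \eqref{edge} and Taylor's formula,
\begin{align*}
EG(\Lambda_P)&=EG+\gamma\alpha^3E[G'''/6+G''/2+G'/3]+O(1/m),\\
EG(\Lambda_Q)&=EG+\gamma\alpha^3E[G'''/2+G''+G'/2]+O(1/m).
\end{align*}
Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lprior}]
Let $\mu_0$ be the law of $J$ independent Bernoulli$(7/8)$ variables. For each $x$, let $Y_x$ be the integer nearest to
\[
\frac1{K\sqrt J}\sum_{u\in\mathcal U}(\xi_u-7/8)(-1)^{u\cdot x}.
\]
Rounding at most doubles the absolute value, so $E|Y_x|\le1/K$ under $\mu_0$. Comparison with the distribution on $\mathbb Z$ proportional to $e^{-\sqrt K|y|}$ bounds the entropy of $Y_x$ by $K^{-1/2}+\log\coth(\sqrt K/2)$. Choose $K=K_\eta\ge1$ so that this is at most $\eta/2$. The vector $(Y_x)$ then has entropy at most $M\eta/2\le\eta J$. Some value of this vector therefore has probability at least $e^{-\eta J}$. Let $\mu$ be $\mu_0$ conditioned on that value. Then (i) holds, and $\KL(\mu\|\mu_0)\le\eta J$.

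For $0\le i<J$, let $e_i$ be the expected divergence of $\mu(\xi_u\in\cdot\mid\xi_S)$ from Bernoulli$(7/8)$, with $(u,S)$ uniform over the pairs with $|S|=i$ and $u\notin S$. The chain rule, averaged over all orderings of $\mathcal U$, gives $\sum_ie_i=\KL(\mu\|\mu_0)$. By convexity of the divergence, $e_i$ is nondecreasing in $i$. Thus $e_i\le\eta J/(J-i)\le2\eta$ for $i\le J/2$. Pinsker's and Jensen's inequalities give (ii).
\end{proof}

\end{document}
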